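# MASS SUM RULES AND THE $U_A(1)$ SIGNATURE OF CHIRAL BARYON MULTIPLETS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which baryon spectra follow at tree level from a $U_A(1)$ symmetric linear chiral Lagrangian, for any number of flavors, any odd number of colors and any degree $d$ of the interaction in the meson field. For odd $k$, the parity-weighted sum of the $k$-th powers of the masses in a flavor sector vanishes whenever more than $kd$ flavors occur there an odd number of times. This holds for all chiral multiplets and all values of the condensates. In the flavor symmetric vacuum the converse also holds: every spectrum of valence-quark multiplets that obeys these sum rules is reproduced exactly, up to arbitrarily heavy degenerate parity doublets. For two flavors there is no sum rule, and renormalizable interactions suffice. For three flavors and three colors there is exactly one if $d\le2$, and none if $d\ge3$. It equates the summed masses of the even- and odd-parity $uds$ hyperons, and explicit $U_A(1)$ breaking removes it. We also find all spectra of the complete set of three-quark multiplets at $d=2$, with no added doublets.

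## 1. Introduction

In a linear realization of chiral symmetry a physical baryon is a mixture of several chiral multiplets [1], of both the "naive" and the "mirror" kind [2]. When these multiplets are built from quark fields they also carry definite $U_A(1)$ charges. One may then ask whether the baryon masses reveal the explicit breaking of $U_A(1)$. For spinless mesons there is a mass sum rule that does so [3]. For baryons a connection with parity doubling has been proposed [4].

Dmitrašinović, Hosaka and Nagata [5], extending work by Christos [6], examined this question for two flavors and a quartet of nucleon fields. They reproduced $N(940)$, $N(1440)$, $N(1535)$ and $N(1650)$ with a $U_A(1)$ symmetric Lagrangian, and concluded that the breaking has no unique signature in baryon masses. They regarded interactions cubic in the meson field as indispensable for this. Other multiplets, and a third flavor, were left open.

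Later studies have treated particular three-flavor Lagrangians. Chen, Dmitrašinović and Hosaka classified the one-meson couplings [7]. Olbrich et al. constructed a model with four multiplets and found a role for the anomaly in $\eta$ decays [8]. Minamikawa et al. [9] and Gao and Hosaka [10] used traces of the octet mass matrices to constrain flavor breaking. These last two papers are the closest in method to the present one, and we compare with them in Appendix A. Gao and Harada have introduced $U_A(1)$ breaking through diquarks [11]. None of these works characterizes the spectra that $U_A(1)$ symmetry permits when the multiplets are arbitrary.

We give such a characterization here. It consists of a family of mass sum rules and a proof that, in the flavor symmetric vacuum, the family is complete. For two flavors the family is empty. The conclusion of Ref. [5] therefore extends from four masses to any spectrum, and from cubic to linear interactions. For three flavors that conclusion holds if cubic terms are admitted and fails if they are not. Without them, $U_A(1)$ symmetry requires

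$$
\sum_{\Lambda,\,\Sigma^0\ \text{of even parity}} m\;=\sum_{\Lambda,\,\Sigma^0\ \text{of odd parity}} m , \tag{1}
$$

where the sums run over all $uds$ states of the Lagrangian.

Several of our tools are well known. The organization of couplings by quark lines is used in Ref. [9]. Our selection rule is of the type familiar from correlators in the chirally restored phase [12]. We also use Schur–Weyl duality [13], the Schur–Horn theorem [14] and periodic Jacobi matrices [15]. To our knowledge, the general sum rules and their converse are new. All statements concern tree-level masses of spin-$\frac12$ fields with non-derivative interactions.

Section 2 introduces the fields and Sect. 3 constructs the interactions. In Sect. 4 we derive the sum rules and their converse and apply them to two and three flavors. Section 5 is a summary. One step of the converse is proved in Appendix B.

## 2. Baryon fields

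### 2.1. Chiral multiplets

Let there be $N\ge2$ flavors and an odd number $n\ge3$ of colors. Under $U_L(N)\times U_R(N)$ the meson matrix and the baryon fields transform as

$$
\Phi\to U_L\Phi U_R^\dagger,\qquad \psi_L\to D(U_L,U_R)\,\psi_L,\qquad \psi_R\to D(U_R,U_L)\,\psi_R . \tag{2}
$$

Here $D$ is any finite-dimensional unitary representation. The net numbers of left- and right-handed quarks are thus integers, as they are for all fields made of quarks and antiquarks. We multiply every odd-parity field by $\gamma_5$, so that parity acts on all fields as $\psi_L\leftrightarrow\gamma_0\psi_R$, together with $\Phi\leftrightarrow\Phi^\dagger$.

A *valence* field takes values in $V^{\otimes n}$, where $V=\mathbb C^N$, or in a chirally invariant subspace of it. Each of the $n$ slots carries a label $L$ or $R$. In $\psi_L$ a slot transforms according to its label, and in $\psi_R$ according to the opposite one. The $U_A(1)$ charge $y$ is the number of labels $L$ minus the number of labels $R$. Reversing all labels gives the mirror field. The three-quark case is shown in Table 1.

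**Table 1.** The three-quark multiplets, each of which also has a mirror image. The quartet of Ref. [5] consists of $N_n$, $N_m$ and their mirrors.

| Labels | $\psi_L$ for $N=3$ | $y$ | Flavor multiplets | $\psi_L$ for $N=2$ |
|---|---|---|---|---|
| $LLL$ | $(10,1)$ | $+3$ | $10$ | $(\frac32,0)$ |
| $LLL$ | $(8,1)$ | $+3$ | $8$ | $(\frac12,0)$: $N_n$ |
| $LLL$ | $(1,1)$ | $+3$ | $1$ | absent |
| $LRR$ | $(3,6)$ | $-1$ | $10\oplus8$ | $(\frac12,1)$ |
| $LRR$ | $(3,\bar3)$ | $-1$ | $8\oplus1$ | $(\frac12,0)$: $N_m$ |

### 2.2. Signed masses

We assign to a state of mass $m$ and parity $\pm$ the *signed mass* $x=\pm m$. Its flavor content is the vector $\mu=(\mu_1,\dots,\mu_N)$ of net quark numbers. Let $o(\mu)$ be the number of odd entries of $\mu$, so that $o(uud)=1$ and $o(uds)=3$. We shall study the moments

$$
T^{(k)}_\mu=\sum_{\text{states of content }\mu}x^k,\qquad k\ \text{odd}. \tag{3}
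$$

In the flavor symmetric vacuum, valence states form $U(N)$ multiplets $V_\lambda$, labeled by the partitions $\lambda$ of $n$ with at most $N$ parts. A *list* is a finite collection of pairs $(\lambda,x)$ with $x\ne0$, repetitions allowed. A *degenerate doublet* consists of two entries $(\lambda,x)$ and $(\lambda,-x)$. It does not contribute to Eq. (3).

For a list it is enough to let $\mu$ run over the same partitions as $\lambda$. Then

$$
T^{(k)}_\mu=\sum_\lambda K_{\lambda\mu}\,p^{(k)}_\lambda ,\qquad p^{(k)}_\lambda=\sum_{\text{entries of type }\lambda}x^k , \tag{4}
$$

where $K_{\lambda\mu}$ is the number of states of content $\mu$ in $V_\lambda$. This Kostka matrix is triangular with unit diagonal [13], so it is invertible.

## 3. Baryon-meson chiral interactions

### 3.1. General form

With canonical kinetic terms, the most general non-derivative interaction bilinear in the baryons is

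$$
\mathcal L=-\bar\psi_L M(\Phi)\psi_R+\text{h.c.}, \tag{5}
$$

where $M$ is a polynomial in the entries of $\Phi$ and $\Phi^\dagger$. Chiral symmetry, including $U_A(1)$, and parity require

$$
M(U_L\Phi U_R^\dagger)=D(U_L,U_R)\,M(\Phi)\,D(U_R,U_L)^{-1}, \tag{6}
$$

$$
M=M^\sharp,\qquad M^\sharp(\Phi)\equiv M(\Phi^\dagger)^\dagger . \tag{7}
$$

We call this a *symmetric Lagrangian of degree $d$* if $\deg M\le d$. We always take $d\ge1$. Mirror masses are included, and $d=1$ is the renormalizable case.

In the vacuum $\Phi=\mathrm{diag}(\sigma_1,\dots,\sigma_N)$, with real $\sigma_q$, the matrix $M$ is Hermitian. Its eigenvalues are the signed masses, since a factor $\gamma_5$ reverses both the parity of a field and the sign of its mass term. We choose units in which the flavor symmetric vacuum is $\Phi=1$.

If $A$ obeys Eq. (6), so does $A^\sharp$, and $A+A^\sharp$ obeys Eq. (7) as well. Both equations are preserved by direct sums, by real multiples and by projection onto chirally invariant subspaces.

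### 3.2. Quark-line interactions

Consider two valence fields $\psi$ and $\psi'$ and a permutation $\omega$. Contract slot $j$ of $\psi'_R$ with slot $\omega(j)$ of $\bar\psi_L$. If the two labels differ, this contraction is invariant as it stands. If both labels are $L$ we insert $\Phi$, and if both are $R$ we insert $\Phi^\dagger$.

The resulting block $A_\omega$ obeys Eq. (6), and

$$
A_\omega(1)=P_\omega,\qquad \deg A_\omega=\text{number of lines joining equal labels}\le n . \tag{8}
$$

Here $P_\omega$ permutes the slots. The number of factors $\Phi$ minus the number of factors $\Phi^\dagger$ is $(y+y')/2$.

### 3.3. Rings of multiplets

Take an odd number $\ell$ of copies of $V^{\otimes n}$, called sites and numbered $0,\dots,\ell-1$. Link site $j$ to site $j+1$ by the identity permutation. Link the last site to site $0$ by a permutation $\omega$ of cycle type $\rho$.

A cycle of length $b$ gives a closed quark line with $b\ell$ segments. If $b$ is even, we let the labels alternate along the line, and no meson is inserted. If $b$ is odd, they can alternate everywhere except on one segment, which we may place on any link. Only $o(\rho)$ insertions are needed in all. Hence every link can be given degree at most $d$, provided that

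$$
o(\rho)\le \ell d . \tag{9}
$$

We need two kinds of ring.

**Rings of the first kind.** Double every field. Multiply the last link by the rotation $O$ through one radian in the space of the two copies. Give every link the same real coupling $t$, and add the $\sharp$ conjugate.

At $\Phi=1$ we have $M=t(W+W^{-1})$. The unitary matrix $W$ advances by one site, and $W^\ell$ acts on each site as $P_\omega\otimes O$. The masses are proportional to $|t|$. None vanishes for $t\neq0$, because the eigenvalues of $W^\ell$ are $e^{\pm i}$ times roots of unity, so that $W$ cannot have the eigenvalue $\pm i$.

In any flavor sector the trace of $W^j$ vanishes unless $\ell$ divides $j$. Therefore

$$
T^{(k)}_\mu=0\quad(k<\ell,\ k\text{ odd}),\qquad T^{(\ell)}_\mu=4\ell\cos(1)\,t^\ell F_{\rho\mu}. \tag{10}
$$

Here $F_{\rho\mu}$ is the number of flavor words of content $\mu$ that $\omega$ leaves fixed.

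A fixed word is constant on each cycle. Thus $F_{\rho\mu}\ne0$ only if $\mu$ arises by merging parts of $\rho$, and $F_{\rho\rho}>0$. Merging cannot increase the number of odd parts. It follows that

$$
\mathrm{span}\{F_{\rho\,\cdot}:\ o(\rho)\le\ell d\}=\{T:\ T_\mu=0\text{ whenever }o(\mu)>\ell d\}, \tag{11}
$$

since $F$ is triangular with nonzero diagonal on the partitions with at most $N$ parts and at most $\ell d$ odd parts.

**Rings of the second kind.** Take $\ell=n\equiv2h+1$ and $\omega=1$. By Eq. (9), degree one suffices. The labels along any closed line may all be reversed, so we can arrange that site $0$ carries only labels $L$. We project this site onto one irreducible subspace $V_\lambda$. We give link $j$ a real coupling $t_j$ and add the $\sharp$ conjugate. Then

$$
M(1)=(J\otimes1_{V_\lambda})\oplus(J'\otimes1_{V_\lambda^\perp}). \tag{12}
$$

The matrix $J$ has zero diagonal and entries $J_{j,j+1}=J_{j+1,j}=t_j$, with indices taken modulo $n$. The matrix $J'$ is $J$ with site $0$ deleted. It describes an open chain, and changing the sign of every second site sends $J'$ to $-J'$. Its nonzero eigenvalues therefore form degenerate doublets.

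Expansion of the determinant gives

$$
\det(x-J)=Q(x)-c,\qquad c=2t_0t_1\cdots t_{2h}, \tag{13}
$$

where $Q$ is an odd monic polynomial of degree $2h+1$.

We now show that $Q$ and $c$ can be varied freely. Start with $t_0=t_2=\dots=t_{2h}=0$ and with distinct $t_1,t_3,\dots,t_{2h-1}>1$. Then $Q=x\prod_i(x^2-t_{2i-1}^2)$, and the Jacobian of its $h$ coefficients with respect to the odd-numbered couplings is nonzero.

Next give $t_2,t_4,\dots,t_{2h}$ small nonzero values, keeping $t_0=0$, and call the resulting polynomial $Q_0$. The Jacobian remains nonzero. At this point $\partial c/\partial t_0\ne0$, while the other derivatives of $c$ vanish. The inverse function theorem now gives the following property.

**(P)** *Every pair $(Q,c)$ sufficiently close to $(Q_0,0)$ comes from a symmetric Lagrangian of degree one. Its spectrum consists of multiplets $\lambda$ at the $2h+1$ simple real roots of $Q-c$, together with degenerate doublets of mass greater than $1$. Of the roots, $h$ lie above $1$, $h$ lie below $-1$, and one is close to zero.*

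The small root can be given any value $x$ in some interval $(-\epsilon,\epsilon)$, by taking $Q=Q_0$ and $c=Q_0(x)$.

### 3.4. $U_A(1)$ symmetry breaking terms

When $U_A(1)$ is broken, Eq. (6) is required only for $\det U_L=\det U_R$. Two such terms will be used, both for $n=3$.

For $N\ge3$, the totally antisymmetric field with labels $LLL$ admits

$$
M=X\,\det\Phi^\dagger\;{\textstyle\bigwedge^3}\big[(\Phi^\dagger)^{-1}\big],\qquad X\ \text{real}. \tag{14}
$$

Up to the factor $\pm X$, its entries are the minors of $\Phi^\dagger$ of order $N-3$. It is thus a polynomial of degree $N-3$, and $M(1)=X$. For $N=3$ it is a bare mass of the $(1,1)$ field, with the flavor structure of the 't Hooft vertex.

For $N=3$ the $(8,1)$ field, written as a traceless matrix $B$, admits

$$
\mathcal L=-g\,\mathrm{tr}(\bar B_L\Phi B_R\Phi^\dagger)+\text{h.c.} \tag{15}
$$

The $uds$ states are the traceless diagonal matrices. This term therefore contributes $\frac23g(\sigma_u^2+\sigma_d^2+\sigma_s^2)$ to $T^{(1)}_{uds}$.

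## 4. Results

### 4.1. Masses at high degree

Fix any set of valence fields. Let the $\sigma_q$ be positive and take $r$ distinct values, and let $\Pi_\alpha$ be the corresponding projectors on $V$. Let $M_0$ be any Hermitian mass matrix that commutes with the unbroken flavor group $\prod_\alpha U(\Pi_\alpha V)$.

Extend each block of $M_0$ by zero to $V^{\otimes n}$. By Schur–Weyl duality, applied to each factor of the group, the block is a linear combination of operators

$$
(\Pi_{\alpha_1}\otimes\cdots\otimes\Pi_{\alpha_n})P_\omega .
$$

Each of these is the vacuum value of a covariant block. To obtain it, multiply each line of $A_\omega$ by a polynomial in $\Phi\Phi^\dagger$ or $\Phi^\dagger\Phi$, according as the line ends on an $L$ or an $R$ slot of $\bar\psi_L$. By interpolation, a polynomial of degree at most $r-1$ makes that line equal to the required $\Pi_\alpha$ in the vacuum.

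We sum these blocks to form $A$ and project $\frac12(A+A^\sharp)$ onto the given fields. This proves:

**Result I.** *For any valence fields, every mass matrix allowed by the unbroken flavor symmetry comes from a symmetric Lagrangian of degree $n(2r-1)$. For three colors and equal condensates, cubic terms suffice for any number of flavors.*

For $r=1$, the $SU_L(N)\times SU_R(N)$ symmetry alone fixes $M(U)=D(U,1)M(1)D(1,U)^{-1}$ for $U\in SU(N)$. Any $U_A(1)$ breaking interaction can thus be replaced by a symmetric one without changing the Goldstone boson vertices either. This is what the non-linear realization [16] leads one to expect; the content of Result I is the bound on the degree.

### 4.2. Mass sum rules

Now let $D$ and the $\sigma_q$ be arbitrary. The vacuum matrix $M(\sigma)$ commutes with the diagonal vector transformations, so it splits into blocks $M_\mu(\sigma)$ of definite flavor content.

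Let $z$ be the diagonal matrix with $-1$ in position $q$ and $+1$ elsewhere. The transformation $(U_L,U_R)=(1,z)$ reverses $\sigma_q$ and leaves the other condensates unchanged. Put $Z=D(1,z)$. This matrix preserves each flavor sector, and $Z^2=1$. Moreover $D(z,1)=D(z,z)Z$, and $D(z,z)=(-1)^{\mu_q}$ in the sector $\mu$. Equation (6) therefore reads

$$
M_\mu(\dots,-\sigma_q,\dots)=(-1)^{\mu_q}\,Z\,M_\mu(\dots,\sigma_q,\dots)\,Z^{-1}. \tag{16}
$$

For odd $k$, the polynomial $T^{(k)}_\mu=\mathrm{tr}\,M_\mu^k$ is consequently odd in $\sigma_q$ when $\mu_q$ is odd, and even otherwise. Hence

$$
T^{(k)}_\mu=\Big(\prod_{q:\ \mu_q\text{ odd}}\sigma_q\Big)\times\text{a polynomial in }\sigma_1^2,\dots,\sigma_N^2 . \tag{17}
$$

The product has degree $o(\mu)$, while the left-hand side has degree at most $kd$. We conclude:

**Result II.** *Every symmetric Lagrangian of degree $d$ obeys*

$$
T^{(k)}_\mu=0\qquad\text{for all odd }k\text{ with }kd<o(\mu), \tag{18}
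$$

*whatever its multiplets, couplings and condensates.*

Pentaquark and higher multiplets are covered. Insertions of the diagonal quark mass matrix are covered too, provided that each counts as one power of $\Phi$. In that case one reverses $m_q$ together with $\sigma_q$.

### 4.3. Completeness of the sum rules

We return to $\Phi=1$. Let $S$ be any list, and let $m_*$ be any scale above its masses. We call a state *heavy* if its mass exceeds $m_*$.

*Step 1.* For each entry $(\lambda,x)$ of $S$, choose $\tau>\max(m_*,|x|/\epsilon)$. Take a ring of the second kind with small root $x/\tau$, and multiply its couplings by $\tau$. By (P), its spectrum consists of $(\lambda,x)$ and heavy states. The direct sum of these rings has degree one and spectrum $S\cup H$, where $H$ is heavy.

*Step 2.* Assume from now on that $S$ obeys Eq. (18). We cancel the moments of $H$ for $k=1,3,\dots,2h-1$, in that order.

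At stage $k$, both $S$ and the Lagrangian built so far obey Eq. (18). Hence $T^{(k)}_\mu(H)=0$ whenever $o(\mu)>kd$. By Eq. (11),

$$
T^{(k)}_\mu(H)=\sum_{o(\rho)\le kd}b_\rho F_{\rho\mu}
$$

for some real $b_\rho$. For each such $\rho$ we add two rings of the first kind with $\ell=k$. Their couplings are chosen to satisfy

$$
4k\cos(1)\,(t^k+t'^k)=-b_\rho . \tag{19}
$$

Since $k$ is odd, $|t|$ and $|t'|$ can both be taken so large that all the new states are heavy. We include these states in $H$. By Eq. (10) they cancel its $k$-th moments and leave the lower odd moments unchanged. After the last stage, Eq. (4) gives

$$
p^{(k)}_\lambda(H)=0\qquad\text{for all }\lambda\text{ and }k=1,3,\dots,2h-1 . \tag{20}
$$

*Step 3.* Appendix B shows that for any heavy list $H$ obeying Eq. (20) there is a symmetric Lagrangian of degree one, with only heavy states, whose spectrum together with $H$ consists of degenerate doublets. We add this Lagrangian, which completes the construction.

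Conversely, degenerate doublets do not contribute to the odd moments. By Result II, no such construction is possible if $S$ violates Eq. (18). We have reached our **main result**:

**Result III.** *Let $S$ be any list, let $m_*$ be any scale above its masses, and let the vacuum be flavor symmetric.*

*(a) There is a renormalizable symmetric Lagrangian of valence fields whose spectrum up to $m_*$ is exactly $S$.*

*(b) There is a symmetric Lagrangian of degree $d$ whose entire spectrum consists of $S$ and degenerate doublets heavier than $m_*$ if and only if $S$ obeys the sum rules (18). Valence fields suffice.*

A particular set of fields may impose further relations, as the $N$–$\Delta$ quartet of Ref. [17] does. However, any relation that holds for all sets of fields and is unaffected by degenerate doublets must follow from Eq. (18).

The number $o(\mu)$ is odd and at most $\min(n,N)$. Every such odd value $j$ is attained, by $\mu=(n-j+1,1^{j-1})$. The sum rules therefore disappear precisely when

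$$
d\ge d_*\equiv\text{the largest odd integer not exceeding }\min(n,N). \tag{21}
$$

### 4.4. Two flavors

For $N=2$ we have $d_*=1$. Renormalizable $U_A(1)$ symmetric interactions reproduce every list in the sense of Result III(b), for any odd number of colors.

For the quartet of Ref. [5] no extra states are needed. The pair $(N_n,N_m)$ has a linear off-diagonal coupling, and $N_m$ has a linear diagonal one. These are $g_7$ and $g_1$ in the notation of that paper. They give a mass matrix of the form also found in Refs. [9,10]:

$$
\begin{pmatrix}0&b\\ b&a\end{pmatrix},\qquad a=m_+-m_-,\quad b=\sqrt{m_+m_-}. \tag{22}
$$

Its eigenvalues are $m_+$ and $-m_-$. The same holds for the mirror pair, with $g_8$ and $g_2$.

The choices $(a,b)\simeq(-595,\,1201)$ MeV and $(-210,\,1541)$ MeV give the masses $(940,1535)$ and $(1440,1650)$ MeV. The four masses thus require neither cubic terms nor $U_A(1)$ breaking. The need for cubic terms in Ref. [5] arose because $g_7$ and $g_8$ were left out of the fit.

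### 4.5. Three flavors

For $n=3$, the only valence sectors with $o(\mu)>1$ are those with three different flavors. For $N\ge3$ and $d\le2$, a list is therefore subject to one sum rule, $T^{(1)}_{uds}=0$, which is Eq. (1).

An octet has two $uds$ states, while a decuplet and a singlet have one each. Let $T_{10}$, $T_8$ and $T_1$ be the sums of signed masses, with each multiplet counted once. In the flavor symmetric limit the rule becomes

$$
T_{10}+2T_8+T_1=0 . \tag{23}
$$

We must still check whether the rule follows from $SU_L(N)\times SU_R(N)$ alone. That group allows the condensates to be reversed only in pairs. By the argument of Eq. (16), the exponents $e_q$ of a monomial in $T^{(1)}_\mu$ then obey $e_q+e_{q'}\equiv\mu_q+\mu_{q'}$ modulo 2. So either $e_q\equiv\mu_q$ for all $q$, or $e_q\equiv\mu_q+1$ for all $q$. In the $uds$ sector such a monomial has degree at least $\min(3,N-3)$. For $d\le2$ the rule thus survives $U_A(1)$ breaking if $d<N-3$.

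If instead $d\ge N-3$, the term (14) is available. Let $S$ be any list, and put $\delta=T^{(1)}_{uds}(S)$. Add to $S$ two antisymmetric multiplets with signed masses $-X$ and $X-\delta$, where $X$ is large. The enlarged list obeys the rule, so Result III(b) applies to it. Two fields of the type (14), with signed masses $X$ and $\delta-X$, then complete the added states to degenerate doublets. For $N=3$ this gives:

**Result IV.** *Take three colors, three flavors and $d=1$ or $2$, in the flavor symmetric vacuum. Up to heavy degenerate doublets, every list can be reproduced if $U_A(1)$ breaking is allowed. Such breaking is necessary if and only if $T_{10}+2T_8+T_1\ne0$.*

Equation (1) also holds for unequal condensates, so it can be compared with physical masses. As an illustration, take the three-flavor version of the quartet, namely $(8,1)$, $(3,\bar3)$ and their mirrors. It contains six $\Lambda$ and four $\Sigma^0$ states. We identify them with the following spin-$\frac12$ hyperons at their nominal masses.

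| Parity | States | Sum (MeV) |
|---|---|---|
| $+$ | $\Lambda(1116),\ \Lambda(1600),\ \Lambda(1810),\ \Sigma(1193),\ \Sigma(1660)$ | 7379 |
| $-$ | $\Lambda(1405),\ \Lambda(1670),\ \Lambda(1800),\ \Sigma(1620),\ \Sigma(1750)$ | 8245 |

The sums differ by 866 MeV. Any symmetric Lagrangian of degree two for these fields must therefore miss at least one of the ten masses by more than 86 MeV. A cubic term, or the $U_A(1)$ breaking term (15), removes this obstruction. The number depends on the assignment, which is uncertain, notably for $\Lambda(1405)$ and $\Sigma(1620)$.

### 4.6. Three-quark multiplets without added doublets

Finally we solve two cases with fixed fields, for $n=N=3$ and $\Phi=1$:

- $\nu=1$: the five multiplets of Table 1, with $d=1$.
- $\nu=2$: these five and their mirrors, with $d=2$.

There are $2\nu$ decuplets, $3\nu$ octets and $2\nu$ singlets. We denote the vectors of their signed masses by $\mathbf x_{10}$, $\mathbf x_8$ and $\mathbf x_1$.

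Each diagonal block of $M$ is itself a symmetric Lagrangian, so it obeys Eq. (23). The diagonal entries of $(10,1)$, $(8,1)$ and $(1,1)$ therefore vanish. For $(3,6)$ the octet and decuplet entries have the form $a$ and $-2a$. For $(3,\bar3)$ the octet and singlet entries have the form $b$ and $-2b$. The mirrors have their own parameters $a'$ and $b'$.

There are no other restrictions on the three mass matrices, as Eq. (8) shows:

- Between an $LLL$ and an $LRR$ field, every $A_\omega$ has degree one. By Schur–Weyl duality these blocks are arbitrary.
- Between a field of Table 1 and a mirror field, $(y+y')/2$ is even. Every $A_\omega$ then has degree zero or two, so these blocks are arbitrary at $d=2$.
- Different $LLL$ fields have no flavor multiplet in common.
- Between $LRR$ fields the transposition $(12)$ has degree one. On the two octets, which are symmetric and antisymmetric in slots 2 and 3, its diagonal elements are $\mp\frac12$ and its off-diagonal element has modulus $\sqrt3/2$. Its three projections make $a$, $b$ and the octet mixing independent.

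The same statements hold among the mirrors.

Write $\mathbf x\succ\mathbf u$ if the two vectors have equal sums and, for every $j$, the $j$ largest entries of $\mathbf x$ add up to at least the $j$ largest entries of $\mathbf u$. The Schur–Horn theorem [14] says that a Hermitian matrix with spectrum $\mathbf x$ and diagonal $\mathbf u$ exists if and only if $\mathbf x\succ\mathbf u$. Averaging two entries of $\mathbf u$ preserves this relation, so we may take $a=a'$ and $b=b'$. The traces then fix $a=-T_{10}/2\nu$ and $b=-T_1/2\nu$. Hence:

**Result V.** *In these two cases a spectrum can be reproduced, with no additional states, if and only if*

$$
\mathbf x_{10}\succ\Big(0,\frac{T_{10}}{\nu}\Big)^{[\nu]},\qquad
\mathbf x_{1}\succ\Big(0,\frac{T_{1}}{\nu}\Big)^{[\nu]},\qquad
\mathbf x_{8}\succ\Big(0,-\frac{T_{10}}{2\nu},-\frac{T_1}{2\nu}\Big)^{[\nu]}, \tag{24}
$$

*where $[\nu]$ means that each entry is repeated $\nu$ times.*

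The inequalities are mild. Take $\nu=2$, with equally many states of each parity in each flavor representation. Suppose that $|T_{10}|$ and $|T_1|$ are at most four times the lightest octet mass.

For the decuplets, order the signed masses as $x_1\ge x_2>0>x_3\ge x_4$. We may assume $T_{10}\ge0$, since reversing all signs preserves the relation $\succ$. Then $x_1\ge T_{10}/2$, and both $x_1+x_2$ and $x_1+x_2+x_3$ exceed $T_{10}$. The first condition holds, and the second follows in the same way.

For the octets, the difference of the two ordered vectors has three non-negative entries followed by three non-positive ones. The third condition then holds exactly when this difference sums to zero. In this range, Eq. (23) is the only condition on the fourteen masses.

## 5. Summary and Discussion

Whether baryon masses can reveal explicit $U_A(1)$ breaking depends on the number of flavors and on the degree of the interaction. Symmetric Lagrangians obey the sum rules (18). In the flavor symmetric vacuum these are the only restrictions, up to heavy degenerate doublets, and they disappear at the degree $d_*$ of Eq. (21).

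This explains the finding of Ref. [5] and fixes its range of validity. A two-flavor baryon always contains exactly one flavor an odd number of times, so no sum rule arises even at linear order. A $uds$ baryon contains three such flavors. For interactions below cubic order, the violation of Eq. (1) is therefore a signature of $U_A(1)$ breaking, analogous to the one known for mesons [3].

At higher degree a weaker statement survives. By Eq. (17), the difference between the two sides of Eq. (1) is proportional to $\sigma_u\sigma_d\sigma_s$ in every symmetric Lagrangian. It vanishes with the light condensates, whereas the contributions of the terms (14) and (15) do not.

The sum rules involve all the states of a Lagrangian. By Result III(a), a low-lying part of a flavor symmetric spectrum is unconstrained if heavier states may be adjusted freely. Equation (1) thus tests effective theories with specified fields; it is not a theorem about the spectrum of QCD. For unequal condensates we have proved Results I and II, but not the converse, and further trace relations do occur there at low degree [9,10]. We have not treated loop corrections or fitted axial couplings and decay widths.

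## Appendix A. Comparison with earlier Lagrangians

Chen, Dmitrašinović and Hosaka [7] found by explicit calculation that the flavor-singlet scalar couples to $(6,3)$ through $\mathrm{diag}(1_8,\,-2\cdot1_{10})$ and to $(3,\bar3)$ through $\mathrm{diag}(-2,\,1_8)$, up to normalization. These are the one-multiplet cases of Eq. (23).

Reference [9] provides a check with broken flavor symmetry. For $\Phi=\mathrm{diag}(\alpha,\alpha,\gamma)$, its $(3,\bar3)$ interaction gives the diagonal entries $-g\gamma$ for $\Sigma^0$ and $-g(4\alpha-\gamma)/3$ for the octet $\Lambda$. Inserting the singlet field into Eq. (39) of that paper gives the remaining entry,

$$
g\left(\tfrac13-\tfrac23+3-2\right)(2\alpha+\gamma)=\tfrac23\,g\,(2\alpha+\gamma).
$$

The three entries sum to zero for all $\alpha$ and $\gamma$, as Result II requires.

Gao and Hosaka [10] keep only the octet components and find, at first order in the meson field,

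$$
\mathrm{tr}M_\Sigma+\mathrm{tr}M_\Lambda=\tfrac23\,(2+\gamma/\alpha)\,\mathrm{tr}M_N .
$$

Equation (1) says that the omitted singlet and decuplet entries cancel this quantity exactly. It also shows that the full $uds$ trace still vanishes at second order and for arbitrary multiplets.

## Appendix B. Completion to degenerate doublets

We prove the statement used in Step 3 of Sect. 4.3.

Let $\mathcal G$ be the Abelian group generated by symbols $[\lambda,x]$ with $|x|>m_*$, subject to two kinds of relation:

- $[\lambda,-x]=-[\lambda,x]$.
- The sum over the spectrum vanishes for every symmetric valence Lagrangian of degree one that has only heavy states.

Such Lagrangians can be added by taking direct sums, and negated by $M\to-M$. Suppose that a heavy list $H$ sums to zero in $\mathcal G$. Then, after doublets are canceled, it agrees with the spectrum of one such $M$. The spectrum of $-M$ together with $H$ consists of heavy degenerate doublets, as required.

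Fix $\lambda$, write $[x]=[\lambda,x]$, and put $v(x)=(x,x^3,\dots,x^{2h-1})$. In view of Eq. (20), it is enough to find an additive map $s:\mathbb R^h\to\mathcal G$ such that

$$
[x]=s(v(x))\qquad\text{for all }|x|>m_* . \tag{B.1}
$$

**The basic relation.** Choose a pair $(Q_0,c)$ inside the neighborhood of (P), with $c\ne0$ and small root $\xi_1\in(0,1)$. Call its roots $\xi_1,\dots,\xi_{2h+1}$. Exactly $h+1$ of them are positive. Their squares are distinct, since the roots are simple and $Q_0(-\xi_i)=-c\ne c$.

Fix $\tau>m_*/\xi_1$ and put $a_i=\tau\xi_i$. By Newton's identities, a monic polynomial of degree $2h+1$ is an odd polynomial minus a constant exactly when its roots obey $\sum_iv(x_i)=0$. Property (P), rescaled by $\tau$, therefore gives

$$
\sum_{i=1}^{2h+1}[x_i]=0\quad\text{if the }x_i\text{ are close to the }a_i\text{ and }\sum_iv(x_i)=0 . \tag{B.2}
$$

This includes the case $x_i=a_i$.

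**A local map.** Let $I$ be a set of $h$ indices. The map

$$
(x_i)_{i\in I}\mapsto w=\sum_{i\in I}\big(v(x_i)-v(a_i)\big)
$$

is invertible near $x_i=a_i$, because its Jacobian is a nonzero multiple of the Vandermonde determinant of the $a_i^2$. For small $w$ we may thus define

$$
s_I(w)=\sum_{i\in I}\big([x_i]-[a_i]\big).
$$

If $I$ and $I'$ are disjoint, Eq. (B.2) with the remaining root held fixed gives $s_I(w)=-s_{I'}(-w)$. Two sets that differ in one element are both disjoint from the complement of their union, which has $h$ elements. They therefore define the same map near zero.

Any two sets are connected by such exchanges. Hence all the $s_I$ coincide with one map $s$, and $s(-w)=-s(w)$. Moving a single root gives

$$
[x]-[a_i]=s\big(v(x)-v(a_i)\big)\qquad\text{for }x\text{ near }a_i . \tag{B.3}
$$

**Additivity.** Split the indices into $\{i\}$ and two sets of size $h$. Put $u=v(x)-v(a_i)$ with $x$ near $a_i$. For every small $w$, Eqs. (B.2) and (B.3) give

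$$
s(u)+s(w)+s(-u-w)=0 ,
$$

that is, $s(u+w)=s(u)+s(w)$.

By the local invertibility above, every small vector is a sum of $h$ small vectors of the form $u$. So $s$ is additive near zero. It extends uniquely to an additive map on $\mathbb R^h$, by $s(w)=j\,s(w/j)$ with $j$ a sufficiently large integer. We call the extension $s_\tau$.

**Independence of $\tau$.** Let $\tau'$ be close to $\tau$. Applying Eq. (B.3) twice gives

$$
[x]-[\tau'\xi_i]=s_\tau\big(v(x)-v(\tau'\xi_i)\big)
$$

for $x$ near $\tau'\xi_i$. Summing over $i\in I$ shows that $s_{\tau'}=s_\tau$ near zero, and hence everywhere. The interval $\tau>m_*/\xi_1$ is connected, so $s_\tau\equiv s$ does not depend on $\tau$.

**The remaining constant.** As $\tau$ varies, $a_1=\tau\xi_1$ covers the interval $(m_*,\infty)$. By Eq. (B.3), $[x]-s(v(x))$ is locally constant there, and so it equals one element $\kappa\in\mathcal G$. For $x<-m_*$ it equals $-\kappa$.

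Finally, $h+1$ of the $a_i$ are positive and $h$ are negative. Therefore

$$
0=\sum_i[a_i]=s\Big(\sum_iv(a_i)\Big)+\kappa=\kappa .
$$

This proves Eq. (B.1).
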